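# A short proof of the consistency of iterative isotonic regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guyader, Hengartner, Jégou and Matzner-Løber proved that iterative isotonic regression is consistent for some unspecified sequence of iteration counts $k_n$. We give a short, self-contained proof. It uses the obtuse-angle property of projections in $\mathbb R^n$ and the formula for the variance of a sample mean, and it yields an explicit risk bound. A short supplement shows that a sequence $(k_n)$ works for every model if and only if $k_n\to\infty$ and $k_n=o(n^2)$.

## 1. Setting and results

**The model.** Let $Y=r(X)+\varepsilon$, where

- $X$ has a non-atomic law $\mu$ on $[0,1]$;
- $r:[0,1]\to\mathbb R$ has finite total variation $V(r)$;
- $\varepsilon$ is bounded and $\mathbb E[\varepsilon\mid X]=0$.

Then $|Y|\le M$ almost surely for some constant $M>0$. We write $\|\cdot\|$ for the norm of $L_2(\mu)$.

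**The estimator.** Take $n\ge2$ independent copies of $(X,Y)$. Order them as $(x_i,y_i)$ with $x_1<\dots<x_n$, and put $y=(y_1,\dots,y_n)$. Let $\operatorname{iso}$ and $\operatorname{anti}$ be the Euclidean projections onto the cones of non-decreasing and non-increasing vectors in $\mathbb R^n$. Starting from $b^0=0$, define
$$
u^k=\operatorname{iso}(y-b^{k-1}),\qquad b^k=\operatorname{anti}(y-u^k),\qquad k\ge1 .
$$
The estimator $\hat r_n^{(k)}$ is the step function whose values on the $n$ cells $[0,x_2),[x_2,x_3),\dots,[x_n,1]$ are the coordinates of $u^k+b^k$.

### Previous results

The following is the main theorem of Guyader, Hengartner, Jégou and Matzner-Løber [1].

> **Consistency theorem** [1, Theorem 2]. In the model above, with $r$ right-continuous, there is an increasing sequence $(k_n)$ such that $\mathbb E\|\hat r_n^{(k_n)}-r\|^2\to0$.

The proof in [1] compares the algorithm with a population version run in $L_2(\mu)$, in four stages:

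1. It proves that isotonic regression is consistent for the monotone projection of a non-monotone regression function. This takes three exponential inequalities, a covering-number bound and a subspace approximation lemma.
2. It carries this result through the iterations by induction.
3. It obtains convergence of the population algorithm from a theorem of Bauschke and Borwein [3] on alternating projections in Hilbert space.
4. It extracts $(k_n)$ by a diagonal argument.

The resulting sequence is non-decreasing, non-explicit and dependent on the unknown model. Rates of convergence are left open. According to its abstract, the journal version follows the same route and adds an analysis of stopping by data splitting. I know of no other proof. The companion paper [2] shows that, for fixed $n$, the iterates converge to an interpolant of the data.

### What is new

**Theorem 1.** *For all $n\ge2$ and $k\ge1$,*
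$$
\mathbb E\|\hat r_n^{(k)}-r\|^2\;\le\;\frac{V(r)^2}{k}+81M^2\Big(\frac kn\Big)^{1/3}.
$$
*In particular, the consistency theorem holds with $k_n=\lceil n^{1/4}\rceil$, and the risk is then $O(n^{-1/4})$.*

Section 2 contains the whole proof, which uses none of the four stages above. The idea is that the $k$-th iterate fits the data as well as $r$ does, up to $O(1/k)$, while its total variation is only $O(k)$. A bounded function whose variation is small compared with $n$ cannot overfit. The rate $n^{-1/4}$ is not claimed to be optimal.

Section 3, which is not needed for the consistency theorem, uses the same lemmas to find all valid deterministic stopping sequences.

**Theorem 2.** *Let $(k_n)$ be a sequence of positive integers. Then $\mathbb E\|\hat r_n^{(k_n)}-r\|^2\to0$ in every model as above if and only if $k_n\to\infty$ and $k_n/n^2\to0$.*

For example, the strictly increasing sequence $k_n=n$ works.

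### Credit for the ingredients

Lemma 1 rests on a special case of the known sup-norm contraction property of isotonic regression (see [8]). Lemma 2 is the five-point argument of Csiszár and Tusnády [4]; see [5] for a modern account with the $1/k$ rate. Lemma 3 uses the quantile partition from the classical proof of the Glivenko–Cantelli theorem. Approximation by block-constant vectors also appears in [1, Lemma 5]. Pairing an optimization bound with a bound on the size of the iterates is a familiar strategy for early stopping [6, 7]. The contribution here is to apply this strategy to iterative isotonic regression. No result of these papers is assumed below.

## 2. Proof of Theorem 1

Projections onto cones are positively homogeneous. Dividing $Y$ and $r$ by $M$, we may therefore assume that $M=1$, so $|Y|\le1$.

For $v,w\in\mathbb R^n$ write
$$
\langle v,w\rangle=\frac1n\sum_i v_iw_i,\qquad \|v\|_n^2=\langle v,v\rangle,\qquad V(v)=\sum_{i<n}|v_{i+1}-v_i| .
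$$
Recall the obtuse-angle property. If $p$ is the projection of $z$ onto a closed convex set containing $c$, then
$$
\langle z-p,\,c-p\rangle\le0,\qquad\text{equivalently}\qquad \|z-p\|_n^2+\|p-c\|_n^2\le\|z-c\|_n^2. \tag{1}
$$

### The iterates have small variation

**Lemma 1.** *We have $|\hat r_n^{(k)}|\le1$ everywhere, and $V(\hat r_n^{(k)})\le8k$.*

*Proof.* Suppose that $v$ is non-decreasing and $\|z-v\|_\infty\le1$. Clip the $i$-th coordinate of $\operatorname{iso}(z)$ to $[v_i-1,v_i+1]$, for each $i$. The result is still non-decreasing, and no coordinate has moved farther from that of $z$. By uniqueness of the projection, clipping changes nothing. Hence $\|\operatorname{iso}(z)-v\|_\infty\le1$. The same holds for $\operatorname{anti}$ when $v$ is non-increasing.

Apply this with $z=y+v$, first for $v=-b^{j-1}$ and then for $v=-u^j$. For every $j\ge1$ we get
$$
\|u^j+b^{j-1}\|_\infty\le1,\qquad \|u^j+b^j\|_\infty\le1 .
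$$
The second inequality is the first claim. Since $b^0=0$, the two together give $\|u^k\|_\infty,\|b^k\|_\infty\le2k$. Being monotone, $u^k$ and $b^k$ each have variation at most $4k$. ∎

### The iterates fit the data

**Lemma 2.** *For every $v\in\mathbb R^n$,*
$$
\|y-u^k-b^k\|_n^2\le\|y-v\|_n^2+\frac{V(v)^2}{k}.
$$

*Proof.* Put $b_i=\sum_{l<i}\min(v_{l+1}-v_l,0)$ and $u=v-b$. Then $b$ is non-increasing, $u$ is non-decreasing, and $\|b\|_n\le V(v)$.

Fix $j\ge1$ and let $d=y-b^{j-1}-u^j$. Then
$$
\begin{aligned}
\|y-u^j-b^j\|_n^2+\|b^j-b\|_n^2
&\le\|y-u^j-b\|_n^2\\
&=\|b^{j-1}-b\|_n^2+2\langle d,\,y-u^j-b\rangle-\|d\|_n^2\\
&\le\|b^{j-1}-b\|_n^2+2\langle d,\,y-v\rangle-\|d\|_n^2\\
&\le\|b^{j-1}-b\|_n^2+\|y-v\|_n^2 .
\end{aligned}\tag{2}
$$
The first line is (1) for the projection $b^j$. The second expands the squared norm of $b^{j-1}-b=(y-u^j-b)-d$. The third uses $\langle d,u-u^j\rangle\le0$, which is (1) for the projection $u^j$. The last is $\|y-v-d\|_n^2\ge0$.

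Summing (2) over $j=1,\dots,k$ gives
$$
\sum_{j=1}^k\|y-u^j-b^j\|_n^2\le k\|y-v\|_n^2+\|b\|_n^2 .
$$
Each half-step of the algorithm minimizes the residual norm over one component. So the last term on the left is the smallest, and dividing by $k$ finishes the proof. ∎

### Small variation prevents overfitting

Let $P$ and $P_n$ denote integration in $(X,Y)$ against its true law and its empirical law. For a function $f$, held fixed in these integrals, put
$$
R(f)=P\big[(Y-f(X))^2\big],\qquad R_n(f)=P_n\big[(Y-f(X))^2\big].
$$

**Lemma 3.** *Let $\tau\ge1$ be a constant. Let $f$ be a function, depending measurably on the sample, with $|f|\le1$ and $V(f)\le8\tau$. Then*
$$
\mathbb E[R(f)-R_n(f)]\le81(\tau/n)^{1/3}.
$$

*Proof.* Since $\mu$ is non-atomic, we can split $[0,1]$ into $m$ non-random intervals $J$, each of mass $1/m$. Write $\mathbf 1_J$ for $\mathbf 1\{X\in J\}$, and set
$$
D_{J,p}=\big|(P-P_n)[Y^p\mathbf 1_J]\big|,\qquad p=0,1,2.
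$$
The variance of $Y^p\mathbf 1_J$ is at most $1/m$, so $\mathbb E D_{J,p}\le(mn)^{-1/2}$.

Let $c_J$ be a value taken by $f$ on $J$, and let $\omega_J=\sup_Jf-\inf_Jf$. Then $|c_J|\le1$, $\omega_J\le2$ and $\sum_J\omega_J\le8\tau$. When $X\in J$, the losses $(Y-f(X))^2$ and $(Y-c_J)^2$ differ by at most $4\omega_J$. Therefore
$$
\begin{aligned}
R(f)-R_n(f)
&\le\sum_J\Big\{4\omega_J\,(P+P_n)[\mathbf 1_J]+(P-P_n)\big[(Y-c_J)^2\mathbf 1_J\big]\Big\}\\
&\le\sum_J\Big\{4\omega_J\Big(\frac2m+D_{J,0}\Big)+D_{J,2}+2D_{J,1}+D_{J,0}\Big\}\\
&\le\frac{64\tau}m+\sum_J\big(9D_{J,0}+2D_{J,1}+D_{J,2}\big).
\end{aligned}
$$
The last line does not involve $f$, and its expectation is at most $64\tau/m+12\sqrt{m/n}$. Take $m=\lceil(\tau^2n)^{1/3}\rceil\le2(\tau^2n)^{1/3}$ and note that $64+12\sqrt2<81$. ∎

### Conclusion

Write $\hat r=\hat r_n^{(k)}$. Since $\mathbb E[\varepsilon\mid X]=0$, we have $\|\hat r-r\|^2=R(\hat r)-R(r)$. Also $R(r)=\mathbb E R_n(r)$. Hence
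$$
\mathbb E\|\hat r-r\|^2=\mathbb E\big[R_n(\hat r)-R_n(r)\big]+\mathbb E\big[R(\hat r)-R_n(\hat r)\big]. \tag{3}
$$
The first term is at most $V(r)^2/k$, by Lemma 2 with $v_i=r(x_i)$. The second is at most $81(k/n)^{1/3}$, by Lemmas 1 and 3 with $\tau=k$. This proves Theorem 1, and with it the consistency theorem of [1]. ∎

## 3. Supplement: proof of Theorem 2

We keep the normalization $|Y|\le1$.

**The conditions are sufficient.** We improve the variation bound of Lemma 1 for large $k$. With $v=0$, inequality (2) gives $\|b^j\|_n^2\le\|b^{j-1}\|_n^2+1$. Hence $\sum_i(b_i^k)^2\le nk$.

Put $\tau=(nk)^{1/3}$ and $I=\{i:|b_i^k|\le\tau\}$. The set $I$ omits at most $nk/\tau^2=\tau$ indices, and it is an interval because $b^k$ is monotone. On $I$ we have $|u_i^k|\le\tau+1$ by Lemma 1. So the variation of $u^k+b^k$ within $I$ is at most $2\tau+2(\tau+1)$. There are at most $\tau$ other increments, each of size at most $2$ by Lemma 1. Thus
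$$
V(\hat r_n^{(k)})\le6\tau+2\le8\tau .
$$
Using Lemma 3 with this $\tau$ in (3) gives
$$
\mathbb E\|\hat r_n^{(k)}-r\|^2\le\frac{V(r)^2}k+81\Big(\frac{k}{n^2}\Big)^{1/9},
$$
which proves sufficiency.

**The condition $k_n\to\infty$ is necessary.** Suppose that $k_n\le K$ for infinitely many $n$, where $K$ is an integer. Take $\mu$ uniform, $\varepsilon=0$ and $r(x)=\cos(2\pi qx)$ with $q=11K$. For these $n$, the step function $\hat r=\hat r_n^{(k_n)}$ has variation at most $8K$ by Lemma 1. Integration by parts gives $\big|\int_0^1\hat r\,r\,dx\big|\le 8K/(2\pi q)$. Therefore
$$
\|\hat r-r\|^2\ge\|r\|^2-2\int_0^1\hat r\,r\,dx\ge\frac12-\frac8{11\pi}>\frac14 .
$$

**The condition $k_n/n^2\to0$ is necessary.** Suppose that $k_n\ge cn^2$ for infinitely many $n$, where $c>0$. Take $\mu$ uniform, $r=0$, and $Y$ a fair random sign independent of $X$.

For these $n$, put $w=u^{k_n}+b^{k_n}$ and $t=c/(c+4)$. We have $\|y\|_n=1$ and $V(ty)\le2tn$. Lemma 2 with $v=ty$ gives
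$$
\|y-w\|_n^2\le(1-t)^2+\frac{4t^2}{c}=1-t .
$$
Hence $\|w\|_n\ge1-\sqrt{1-t}\ge t/2$.

The vector $w$ is a function of $y$, which in this model is independent of $(x_1,\dots,x_n)$. Since $\mathbb E x_i=i/(n+1)$, each of the $n$ cells has expected length at least $1/(n+1)$. Consequently
$$
\mathbb E\|\hat r_n^{(k_n)}-r\|^2\ge\frac n{n+1}\,\mathbb E\|w\|_n^2\ge\frac{t^2}8
$$
for infinitely many $n$. ∎
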